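\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\bf Localized Modes at an Interface of Even Periodic Potentials:\\ A Short Proof of the Existence Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the operator $-\partial_x^2+V(x)$, where $V$ joins two even periodic potentials at $x=0$. By a theorem of Korotyaev and of Dohnal, Plum \& Reichel, the intersection of two spectral gaps, one from each side, contains exactly one eigenvalue if the Dirichlet and Neumann edges of the two gaps come in opposite order, and none otherwise. We give a short proof that works on a single period of each potential. After division by its diagonal entry, the monodromy matrix of an even potential has one increasing and one decreasing entry, and their product vanishes at the gap edges. This identifies the edges, gives the decaying Bloch function explicitly, and turns the matching condition into the crossing of two continuous monotone functions on a compact interval. As a by-product we obtain the known eigenvalue counts for dislocations in the first two gaps, for potentials that are merely continuous.
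\end{abstract}

\section{Introduction}\label{S:intro}

A periodic Schr\"odinger operator on the line has no eigenvalues, but an interface between two periodic media can create eigenvalues in the spectral gaps. The corresponding modes go back to the surface states of Tamm \cite{Tamm} and also occur in photonic and phononic crystals. For even potentials, Korotyaev \cite[Theorem 2.2]{Kor05} and Dohnal, Plum \& Reichel \cite[Theorem 3.4]{DPR} proved that their existence is decided by the order of the Dirichlet and Neumann eigenvalues at the gap edges. The criterion reappears as a bulk-interface correspondence in Xiao et al.\ \cite{XZC}, Lin \& Zhang \cite{LZ}, Thiang \& Zhang \cite{TZ}, Coutant \& Lombard \cite{CL} and Felbacq \cite{Fel}. Our aim is a simpler proof of it.

The shortest proofs known to us, in \cite{TZ} and \cite{CL}, follow the same plan as \cite{DPR}. One first shows that each finite gap has one Dirichlet and one Neumann edge, by a deformation that closes the gap in \cite{TZ} and by an interlacing theorem in \cite{CL}. One then studies the ratio $\psi'(0)/\psi(0)$ of the decaying Bloch function $\psi$, or its reciprocal, the impedance. Its poles and zeros in the gap are excluded, its monotonicity is proved by differentiating $\psi$ in the spectral parameter, and its limits at the edges, one of them infinite, are determined. In \cite{DPR} a further estimate handles the end $-\infty$ of the lowest gap. We replace all these steps by one observation on the monodromy matrix, Lemma \ref{L:PQ}. The proof then needs no derivative of a Bloch function in the spectral parameter, no integral over a half-line and no limit at a gap edge or at $-\infty$. What it shares with the earlier proofs is the $C^1$-matching and the final use of the intermediate value theorem.

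The ingredients of Lemma \ref{L:PQ} are classical. The symmetry of the monodromy matrix is in Magnus \& Winkler \cite[Chapter 1]{MW}, and \cite{CL} also uses this matrix, to exclude poles and zeros of the impedance. The monotonicity in the lemma is Sturm's comparison theorem, known in circuit theory as Foster's reactance theorem \cite{Fos}. The idea of splitting the impedance into two factors comes from the theory of wave filters, cf.\ Campbell \cite{Cam} and Zobel \cite{Zob}, where the impedance of a periodic chain of symmetric sections is the geometric mean of the open-circuit and short-circuit impedances of one section. Our contribution is to show that these facts alone yield the whole criterion.

To be precise, let
\begin{equation}\label{E:L}
L=-\partial_x^2+V(x),\qquad D(L)=H^2(\R).
\end{equation}
Our main object is the \textit{interface of two even potentials}
\begin{equation}\label{E:even}
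V(x)=\chi_{\{x<0\}}V_-(x)+\chi_{\{x\ge0\}}V_+(x),
\end{equation}
where $V_\pm$ are real, continuous, even and $d_\pm$-periodic, with no relation between $d_-$ and $d_+$. We also treat the \textit{dislocation}
\begin{equation}\label{E:disloc}
V(x)=\chi_{\{x<0\}}V_0(x+s)+\chi_{\{x\ge0\}}V_0(x+t),\qquad s,t\in\R,
\end{equation}
of a real, continuous, even and $d$-periodic potential $V_0$. Dislocations of general periodic potentials are studied by Korotyaev \cite{Kor00} and Hempel \& Kohlmann \cite{HK}.

Section \ref{S:free} describes the gaps of a single even potential. Section \ref{S:even} proves the criterion, Theorem \ref{T:main}, from Lemmas \ref{L:PQ}--\ref{L:Bloch}. The only result quoted for it is the band structure \eqref{E:bands} of a general periodic operator. Lemma \ref{L:shape} and Section \ref{S:disloc} play no role in this proof. They recover the dislocation counts of \cite{DPR}, whose results we cite by their numbers in the arXiv version.

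\section{Gaps of the Interface-Free Operator}\label{S:free}

Let $L_0=-\partial_x^2+V_0(x)$ with $V_0$ as above, and let $u(x;\lambda)$, $v(x;\lambda)$ be the solutions of $L_0y=\lambda y$ with
\[
u(0)=v'(0)=1,\qquad u'(0)=v(0)=0.
\]
They depend smoothly on $\lambda\in\R$, and $u$ is even and $v$ is odd in $x$. A prime stands for $\partial_x$ and a dot for $\partial_\lambda$. The monodromy matrix and the discriminant are
\[
M=\begin{pmatrix}u(d)&v(d)\\ u'(d)&v'(d)\end{pmatrix},\qquad \Delta=\tfrac12\operatorname{tr}M .
\]
The matrix $M$ maps the Cauchy data $(y,y')$ of a solution at $0$ to those at $d$, and $\det M=1$. By Floquet theory, see Eastham \cite[Chapters 2 and 5]{East}, there are numbers $s_1<s_2\le s_3<s_4\le\dots$ such that
\begin{equation}\label{E:bands}
\sigma(L_0)=\{|\Delta|\le1\}=\bigcup_{n\ge1}[s_{2n-1},s_{2n}],\qquad \{|\Delta|\ge1\}=\bigcup_{n\ge0}I_n,
\end{equation}
where $I_0=(-\infty,s_1]$ and $I_n=[s_{2n},s_{2n+1}]$. The $n$-th gap $G_n$ is the interior of $I_n$ and may be empty. The Dirichlet eigenvalues $\mu_1<\mu_2<\dots$ of $L_0$ on $[0,d]$ are the zeros of $v(d;\cdot)$, and the Neumann eigenvalues $\nu_1<\nu_2<\dots$ are the zeros of $u'(d;\cdot)$. We put $\mu_0=-\infty$.

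Where $\Delta\ne0$, and in particular on every $I_n$, we define the smooth functions
\[
P(\lambda)=\frac{v(d;\lambda)}{\Delta(\lambda)},\qquad Q(\lambda)=\frac{u'(d;\lambda)}{\Delta(\lambda)}.
\]

\begin{lemma}\label{L:PQ}
We have $u(d)=v'(d)=\Delta$. Where $\Delta\neq0$,
\[
M=\Delta\begin{pmatrix}1&P\\ Q&1\end{pmatrix},\qquad PQ=1-\Delta^{-2},\qquad \dot P>0>\dot Q .
\]
\end{lemma}

\begin{proof}
The Wronskian of the solutions $u(x)$ and $v(x-d)$ equals $v'(-d)=v'(d)$ at $x=0$ and $u(d)$ at $x=d$. Hence $u(d)=v'(d)=\Delta$. This gives the form of $M$, and $\det M=1$ gives $PQ$. Differentiating $y''=(V_0-\lambda)y$ in $\lambda$, we find
\begin{equation}\label{E:Sturm}
(\dot y\,y'-y\,\dot y')'=y^2 .
\end{equation}
For $y=u$ and $y=v$ the bracket vanishes at $x=0$. Since $P=v(d)/v'(d)$ and $Q=u'(d)/u(d)$, integration over $[0,d]$ yields $\Delta^2\dot P=\int_0^dv^2\,dx$ and $\Delta^2\dot Q=-\int_0^du^2\,dx$.
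\end{proof}

\begin{lemma}\label{L:edges}
The end points of $I_n$ are $\mu_n$ and $\nu_{n+1}$, and $P(\mu_n)=0$ for $n\ge1$, $Q(\nu_{n+1})=0$ for $n\ge0$. Every nonempty gap is of one of the following two types:
\begin{itemize}
\item[\rm(DN)] $G_n=(\mu_n,\nu_{n+1})$, and $P,Q>0$ on $G_n$;
\item[\rm(ND)] $G_n=(\nu_{n+1},\mu_n)$, and $P,Q<0$ on $G_n$.
\end{itemize}
The gap $G_0$ is of type {\rm DN}.
\end{lemma}

\begin{proof}
The product $PQ$ is positive on $G_n$ and zero at its finite end points. Thus $P$ and $Q$ have a common constant sign on $G_n$, and one of them vanishes at each finite end point. If the sign is positive, the increasing function $P$ can vanish only at the left end and the decreasing function $Q$ only at the right end. If it is negative, the two ends are interchanged. On $G_0$ the sign is positive, because for $\lambda<\min V_0$
\[
\Delta^2P=v(d)v'(d)=\int_0^d \bigl(v'^2+(V_0-\lambda)v^2\bigr)dx>0 .
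\]

It remains to check the indices. If $I_n$ is a single point, then $PQ$ has the local maximum $0$ there, so $PQ=\dot PQ+P\dot Q=0$, which forces $P=Q=0$. Hence $I_0$ contains one Neumann and no Dirichlet eigenvalue, and every other $I_n$ contains exactly one of each. There are no further ones, since $v(d)u'(d)=0$ implies $\Delta^2=1$. Counting from below finishes the proof.
\end{proof}

For a nonempty gap $G_n$ let $\eps=1$ if it is of type DN and $\eps=-1$ if it is of type ND. On $I_n$ we define the continuous functions
\begin{equation}\label{E:psi}
p=\sqrt{\eps P},\qquad q=\sqrt{\eps Q},\qquad \psi(x;\lambda)=p(\lambda)\,u(x;\lambda)-\eps q(\lambda)\,v(x;\lambda).
\end{equation}

\begin{lemma}\label{L:Bloch}
For $\lambda\in G_n$ we have $\psi(x+d)=\rho\,\psi(x)$ with $0<|\rho|<1$. The solutions of $L_0y=\lambda y$ in $L^2(0,\infty)$ are the multiples of $\psi(x)$, and those in $L^2(-\infty,0)$ are the multiples of $\psi(-x)$.
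\end{lemma}

\begin{proof}
By Lemma \ref{L:PQ} the Cauchy data $(p,-\eps q)$ of $\psi$ form an eigenvector of $M$ with the eigenvalue $\rho=\Delta(1-pq)$, and $1/\rho=\Delta(1+pq)$ has modulus greater than $1$. So $\psi(x)$ decays exponentially as $x\to\infty$, while the second solution $\psi(-x)$ has the multiplier $1/\rho$ and grows. Reflection gives the claim on $(-\infty,0)$.
\end{proof}

This is all we need for the criterion. For the dislocation problem we add a lemma on monotone potentials. Let $h=d/2$ and
\[
\eta_1=u(\cdot\,;\nu_1),\qquad \eta_2=u(\cdot\,;\nu_2),\qquad \zeta_1=v(\cdot\,;\mu_1).
\]
By Sturm's oscillation theorem the $k$-th Dirichlet or Neumann eigenfunction has $k-1$ zeros in $(0,d)$. As the eigenvalues are simple, each eigenfunction is even or odd about $h$. Hence $\eta_1$ and $\zeta_1$ are even about $h$, $\eta_2$ is odd about $h$, and all three are positive on $(0,h)$. In particular, $\eta_1$ is $d$-periodic and positive on $\R$.

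The statements below are obtained in \cite{DPR} by rearrangements and differential inequalities. For eigenvalue comparisons that use the derivative of an eigenfunction, as we do in (iii), cf.\ Rohleder \cite{Roh}.

\begin{lemma}\label{L:shape}
Let $V_0$ be strictly increasing on $[0,h]$. Then
\begin{itemize}
\item[\rm(i)] $\eta_1'<0$ on $(0,h)$ and $\eta_2'<0$ on $(0,d)$;
\item[\rm(ii)] either $\zeta_1'>0$ on $[0,h)$, or there is $d_0\in(0,h)$ with $\zeta_1'>0$ on $[0,d_0)$ and $\zeta_1'<0$ on $(d_0,h)$;
\item[\rm(iii)] $\nu_2<\mu_1$.
\end{itemize}
\end{lemma}

\begin{proof}
For each of the three functions, $y''=(V_0-\lambda)y$ has the sign of $V_0-\lambda$ on $(0,h)$. So for some $c\in[0,h]$ the derivative $y'$ is strictly decreasing on $[0,c]$ and strictly increasing on $[c,h]$. Now (i) and (ii) follow from the boundary values
\[
\eta_1'(0)=\eta_1'(h)=0,\qquad \eta_2'(0)=0>\eta_2'(h),\qquad \zeta_1'(0)>0=\zeta_1'(h)
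\]
and the evenness of $\eta_2'$ about $h$. Both $\eta_2\zeta_1$ and $\eta_2'\zeta_1'$ vanish at $0$ and $h$. We integrate
\[
(\eta_2'\zeta_1')'=(V_0-\nu_2)(\eta_2\zeta_1)'+(\nu_2-\mu_1)\eta_2'\zeta_1
\]
over $[0,h]$ and obtain $(\nu_2-\mu_1)\int_0^h\eta_2'\zeta_1\,dx=\int_0^h\eta_2\zeta_1\,dV_0>0$, with a Stieltjes integral on the right. Since $\eta_2'\zeta_1<0$, this proves (iii).
\end{proof}

\noindent{\em Remark.} If $V_0$ is strictly decreasing on $[0,h]$, the lemma applies to $\tilde V_0=V_0(\cdot+h)$, whose data we mark by a tilde. Comparing boundary conditions and numbers of zeros, we see that
\begin{equation}\label{E:shift}
\eta_1,\ \eta_2,\ \zeta_1\quad\text{are multiples of}\quad \tilde\eta_1(\cdot-h),\ \tilde\zeta_1(\cdot-h),\ \tilde\eta_2(\cdot-h),
\end{equation}
respectively. In particular, $\mu_1=\tilde\nu_2<\tilde\mu_1=\nu_2$.

\section{Interface Eigenvalues}\label{S:interface}

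Suppose $\lambda$ lies in a gap of the periodic operator on each side of the interface. By Lemma \ref{L:Bloch} each half-line then carries exactly one $L^2$-solution, up to a factor. The two can be glued to a function in $H^2(\R)$ if and only if their Cauchy data at $x=0$ are parallel. This is therefore the condition for $\lambda$ to be an eigenvalue of $L$, and every such eigenvalue is simple.

\subsection{Point Spectrum for Two Even Potentials}\label{S:even}

Let $V$ be given by \eqref{E:even}. We attach the index $\pm$ to the objects of Section \ref{S:free} that belong to $L_\pm=-\partial_x^2+V_\pm$.

\begin{theorem}\label{T:main}
Let $n,m\ge0$ and suppose that $J=G_n^-\cap G_m^+$ is not empty. Then $L$ has an eigenvalue in $J$ if and only if the two gaps are of opposite type, that is,
\[
G_n^-=(\mu_n^-,\nu_{n+1}^-),\ \ G_m^+=(\nu_{m+1}^+,\mu_m^+)\qquad\text{or}\qquad G_n^-=(\nu_{n+1}^-,\mu_n^-),\ \ G_m^+=(\mu_m^+,\nu_{m+1}^+).
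\]
In this case $J$ contains exactly one eigenvalue.
\end{theorem}

\begin{proof}
The decaying solutions $\psi_+(x)$ and $\psi_-(-x)$ have the Cauchy data $(p_+,-\eps_+q_+)$ and $(p_-,\eps_-q_-)$. Hence $\lambda\in J$ is an eigenvalue if and only if
\begin{equation}\label{E:match}
\eps_+\,p_-q_++\eps_-\,p_+q_-=0 .
\end{equation}
As $p_\pm,q_\pm>0$ on $J$, there is no solution if $\eps_+=\eps_-$.

Let the types be opposite. After the reflection $x\mapsto-x$, if necessary, $\eps_-=1$ and $\eps_+=-1$, so that \eqref{E:match} reads $p_-q_+=p_+q_-$. The ND-gap $G_m^+$ is bounded, and therefore so is
\[
J=(a,b),\qquad a=\max\{\mu_n^-,\nu_{m+1}^+\},\qquad b=\min\{\nu_{n+1}^-,\mu_m^+\}.
\]
By Lemmas \ref{L:PQ} and \ref{L:edges}, on $[a,b]$
\begin{itemize}
\item $p_-=\sqrt{P_-}$ and $q_+=\sqrt{-Q_+}$ are strictly increasing, and one of them vanishes at $a$;
\item $p_+=\sqrt{-P_+}$ and $q_-=\sqrt{Q_-}$ are strictly decreasing, and one of them vanishes at $b$.
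\end{itemize}
So the continuous function $p_-q_+$ increases strictly from $0$, and the continuous function $p_+q_-$ decreases strictly to $0$. They agree at exactly one point of $(a,b)$.
\end{proof}

\noindent{\em Remark.} The ratio functions of \cite{DPR} are $R_\pm=\mp\eps_\pm q_\pm/p_\pm$. Their continuity, monotonicity and limits at the gap edges can all be read off from this formula. Their behavior at $-\infty$ is irrelevant, because opposite types force $J$ to be bounded.

\subsection{Point Spectrum for Dislocated Even Potentials}\label{S:disloc}

Let $V$ be given by \eqref{E:disloc} and fix a nonempty gap $G_n$ of $L_0$. The function $\psi$ in \eqref{E:psi} is a nontrivial solution for every $\lambda\in I_n$, including the edges. As in \cite{DPR} we use the Pr\"ufer variables $\psi=r\sin\theta$, $\psi'=r\cos\theta$, $r>0$. Since $\psi(0)=p\ge0$, we can choose $\theta(x;\lambda)$ continuous on $\R\times I_n$ with $\theta(0;\lambda)\in[0,\pi]$.

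\begin{lemma}\label{L:count}
The function $\Theta(\lambda)=\theta(t;\lambda)+\theta(-s;\lambda)$ is strictly decreasing on $I_n$. A point $\lambda\in G_n$ is an eigenvalue of $L$ if and only if $\Theta(\lambda)\in\pi\Z$.
\end{lemma}

\begin{proof}
On $G_n$ the function $\psi$ is smooth in $\lambda$. Put $w=\dot\psi\psi'-\psi\dot\psi'=r^2\dot\theta$. By \eqref{E:Sturm} and Lemma \ref{L:Bloch} we have $w(x)<w(x+d)=\rho^2w(x)$, and hence $\dot\theta<0$. The decaying solutions $\psi(x+t)$ and $\psi(-x-s)$ have parallel Cauchy data at $0$ if and only if
\begin{equation}\label{E:sin}
\psi(t)\psi'(-s)+\psi'(t)\psi(-s)=r(t)\,r(-s)\sin\Theta
\end{equation}
vanishes.
\end{proof}

The next two theorems contain Theorems 3.11, 3.12, 3.15 and 3.16 of \cite{DPR}, on symmetric ($s=-t$) and one-sided ($s=0$) dislocations. The assumption $V_0\in C^1$, made there for the gap $G_1$, is not needed.

\begin{theorem}\label{T:G0}
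Let $s=-t$ or $s=0$, with $t\in[0,d]$, and let $V_0$ be strictly monotone on $[0,h]$. Then $G_0$ contains exactly one eigenvalue of $L$ if $V_0$ is increasing and $t\in(h,d)$, or if $V_0$ is decreasing and $t\in(0,h)$. Otherwise it contains none.
\end{theorem}

\begin{proof}
For $\lambda<\min V_0$ we have $\psi(x)\psi'(x)=-\int_x^\infty(\psi'^2+(V_0-\lambda)\psi^2)<0$ for all $x$. Thus $\frac\pi2<\theta<\pi$ and $\pi<\Theta(\lambda)<2\pi$. At $\lambda=s_1$ the function $\psi$ is a positive multiple of $\eta_1>0$, so $0<\Theta(s_1)<2\pi$. By Lemma \ref{L:count} there is one eigenvalue if $\sin\Theta(s_1)>0$ and none otherwise. For both choices of $s$, \eqref{E:sin} shows that $\sin\Theta(s_1)$ has the sign of $\eta_1'(t)$. This sign is given by Lemma \ref{L:shape}(i), the evenness of $\eta_1$ about $h$, and \eqref{E:shift}.
\end{proof}

If $V_0$ is strictly increasing on $[0,h]$, then $G_1=(\nu_2,\mu_1)$ and we put $y=\zeta_1$. If it is strictly decreasing, then $G_1=(\mu_1,\nu_2)$ and we put $y=\eta_2$. By Lemma \ref{L:shape}(ii) and \eqref{E:shift}, $y$ changes monotonicity at most once on $[0,h]$.

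\begin{theorem}\label{T:G1}
Let $s=-t$ or $s=0$, with $t\in(0,d)$, and let $V_0$ be strictly monotone on $[0,h]$. Denote by $N$ the number of eigenvalues of $L$ in $G_1$.
\begin{itemize}
\item[\rm(1)] If $y$ is monotone on $[0,h]$, then $N=1$, except that $N=0$ for $s=-t$, $t=h$.
\item[\rm(2)] If $y$ changes monotonicity at $d_0\in(0,h)$, then $N$ takes the following values.
\end{itemize}
\begin{center}\upshape\small
\begin{tabular}{|l|c|c|c|c|c|}
\hline
range of $t$ & $(0,d_0)$ & $[d_0,h)$ & $\{h\}$ & $(h,d-d_0)$ & $[d-d_0,d)$\\
\hline
$V_0$ increasing, $s=-t$ & 1 & 0 & 0 & 2 & 1\\
$V_0$ increasing, $s=0$ & 1 & 1 & 1 & 1 & 1\\
$V_0$ decreasing, $s=-t$ & 2 & 1 & 0 & 1 & 0\\
$V_0$ decreasing, $s=0$ & 2 & 1 & 1 & 1 & 0\\
\hline
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
We write $[A]=1$ if the statement $A$ holds and $[A]=0$ otherwise.

\smallskip\noindent
{\em Increasing potentials.} Here $\eps=-1$, so $\psi$ is a positive multiple of $\eta_2$ at $\lambda=\nu_2$ and of $\zeta_1$ at $\lambda=\mu_1$. Let $\alpha=\theta(\cdot\,;\nu_2)$ and $\beta=\theta(\cdot\,;\mu_1)$, so that $\alpha(0)=\frac\pi2$ and $\beta(0)=0$. By Lemma \ref{L:count}, for arbitrary $s$ and $t$, $N$ is the number of multiples of $\pi$ in the open interval
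\begin{equation}\label{E:interval}
\bigl(\beta(t)+\beta(-s),\ \alpha(t)+\alpha(-s)\bigr).
\end{equation}
On $(0,d)$ we have $\eta_2'<0<\zeta_1$, and hence $\frac\pi2<\alpha<\frac{3\pi}2$ and $0<\beta<\pi$. For $s=0$ the interval \eqref{E:interval} therefore contains $\pi$ and no other multiple. For $s=-t$ only $\pi$ and $2\pi$ can occur, and
\[
N=[\beta(t)<\tfrac\pi2]+[\alpha(t)>\pi]=[\zeta_1'(t)>0]+[t>h].
\]
As $\zeta_1'$ is odd about $h$, Lemma \ref{L:shape}(ii) gives the stated values.

\smallskip\noindent
{\em Decreasing potentials.} Now $V$ is the dislocation of $\tilde V_0$ with the parameters $s-h$ and $\tau=t-h\in(-h,h)$. In case (2) we have $\tilde d_0=h-d_0$ by \eqref{E:shift}. For $s=-t$ this is the symmetric dislocation of $\tilde V_0$ with parameter $\tau$ modulo $d$. The values of $N$ are thus the previous ones shifted by $h$, and $N=0$ for $\tau=0$, where $V$ is periodic.

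For $s=0$ the interval \eqref{E:interval}, formed for $\tilde V_0$, is $(\tilde\beta(\tau)+\frac\pi2,\ \tilde\alpha(\tau)+\pi)$. On $(-h,h)$ we have $0<\tilde\alpha<\pi$ because $\tilde\eta_2>0$, and $\tilde\beta$ is odd with $|\tilde\beta|<\pi$. So only $0$ and $\pi$ can occur, and
\[
N=[\tilde\beta(\tau)<-\tfrac\pi2]+[\tilde\beta(\tau)<\tfrac\pi2].
\]
In case (1), $|\tilde\beta(\tau)|<\frac\pi2$ and $N=1$. In case (2), $|\tilde\beta(\tau)|-\frac\pi2$ has the sign of $|\tau|-\tilde d_0$. Therefore $N=[\tau<-\tilde d_0]+[\tau<\tilde d_0]=[t<d_0]+[t<d-d_0]$, which is the last row of the table.
\end{proof}

\end{document}
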